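# Complete transfer of Minkowski vacuum entanglement to finite accelerated oscillator chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two oscillator chains accelerated in opposite directions can take over the entanglement of the Rindler photons contained in the Minkowski vacuum. In the known solution the chains are infinite, counter-rotating terms are dropped, and the transfer is complete at only one frequency. We solve exactly the evolution of finite chains of pointlike oscillators coupled to the field through one quadrature for a finite time. In any dimension and for any field mass, such chains can extract, to arbitrary accuracy, every state that any pair of detectors in the same regions can extract. For a massless field in 1+1 dimensions we construct chains occupying $\ell_0<|z|<\ell$ whose distillable entanglement is $\frac16\ln(\ell/\ell_0)$ to leading order, which is the largest possible value. We also show that a detector depositing energy $W$ in the field gains at most $\frac16\ln(1+6\pi W\ell)+\frac5{24}$. The chains saturate this bound to leading order, so the minimum energy cost of $n$ Bell pairs is $64^{\,n+o(n)}/\ell$.

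## I. Introduction

The ground state of a free field in Minkowski spacetime is entangled across the plane $z=0$. Let $\hat b_{1\Omega}$ and $\hat b_{2\Omega}$ annihilate Rindler photons of dimensionless frequency $\Omega$ in the right and left wedges. For each direction of propagation, the Minkowski and Rindler vacua are formally related by [1]

$$
|0_M\rangle=\prod_{\Omega>0}\sqrt{1-\gamma_\Omega^2}\;e^{\gamma_\Omega\hat b_{1\Omega}^\dagger\hat b_{2\Omega}^\dagger}|0_R\rangle,\qquad \gamma_\Omega=e^{-\pi\Omega}. \tag{1}
$$

We set $\hbar=c=1$ and measure entropies with natural logarithms.

Svidzinsky, Scully and Unruh [2] showed that two accelerated chains of harmonic oscillators periodically exchange this entanglement with the field. Their quantum solution assumes infinite chains and the rotating wave approximation. The exchange is complete for the single frequency in Eq. (1) that equals the oscillator frequency $\omega$. A mode with coupling $g_\Omega$ gives up at most the fraction $4g_\Omega^2/[4g_\Omega^2+(\Omega-\omega)^2]$ of its photons. At the weak coupling which justifies the approximation, almost all the entanglement therefore stays in the field.

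Transfer of vacuum entanglement to causally disconnected detectors goes back to Valentini and Reznik [3]. Oscillator detectors can be treated nonperturbatively [4], but most work is perturbative and yields small amounts of entanglement. This includes recent studies of optimized switching [5] and of detector arrays [6]. Much more is present in the field. The logarithmic negativity of two intervals is now known exactly for the massless field in 1+1 dimensions [7,8], and unrestricted operations in the two wedges can extract any entangled state [9].

The most entangled field modes can formally be swapped into oscillators [10–12]. Such a swap couples one oscillator to an extended region at a single instant, and its implementation was left open in Ref. [12]. For nearly adjacent regions, Hollands and Sanders [13] used distillation to obtain a logarithmic lower bound on the entanglement, with an undetermined coefficient. Bény *et al.* [14] argued from cutoff scaling that the energy cost of $n$ Bell pairs should grow as $2^{6n}$ for a free boson in one spatial dimension. The minimum cost for a single pair of Gaussian modes was studied in Ref. [15].

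Here we obtain three results, which to our knowledge are new. First, finite chains of pointlike oscillators with local linear couplings extract as much entanglement as any detectors can (Sec. III). Second, an explicit pair of chains receives the state (1) across the whole spectrum and reaches the optimal distillable entanglement per unit Rindler length (Sec. IV). Third, we derive an energy bound for arbitrary detectors. The same chains saturate it to leading order, which establishes the exponent anticipated in Ref. [14] for causally disconnected detectors (Sec. V).

The mechanism can be seen with one cavity mode having quadratures $[\hat q,\hat\pi]=i$. Place two ground-state oscillators $(\hat x_1,\hat p_1)$ and $(\hat x_2,\hat p_2)$ in the cavity, and apply $g(\hat x_1\hat q+\hat x_2\hat\pi)$ for unit time. This is the Arthurs–Kelly joint measurement [16]. Reading the two momenta would destroy any entanglement that the mode had with a second cavity. Suppose that we do not read them, and consider

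$$
\hat X_1=-\frac{\hat p_1}{g}-\frac g2\hat x_2,\qquad \hat X_2=-\frac{\hat p_2}{g}+\frac g2\hat x_1 . \tag{2}
$$

These operators form a canonical pair which belongs to the oscillators alone. The interaction turns them into $\hat q-\hat p_1/g$ and $\hat\pi-\hat p_2/g$, because the disturbance caused by each oscillator remains stored in its coordinate and is subtracted in Eq. (2). For large $g$ this collective mode inherits the state of the cavity mode, together with its entanglement.

Several ingredients of our treatment are known. Coupling to a conserved quadrature is the back-action evading scheme of Ref. [17]. Gapless detectors are exactly solvable [18]. One such detector cannot extract entanglement [19], whereas two noncommuting strong couplings can move a qubit into or out of a field [20]. Local probes can also approximately measure any single field observable [21]. We show that a chain performs the subtraction (2) for many noncommuting field observables at once.

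## II. Dynamics of pulsed oscillator chains

We consider a free real scalar field $\hat\Phi$ and finitely many oscillators moving along

$$
t=\ell_0e^{\bar z_m}\sinh\tau,\qquad z=\pm\ell_0e^{\bar z_m}\cosh\tau . \tag{3}
$$

The upper sign refers to chain 1 and the lower sign to chain 2. The Rindler coordinates $\tau$ and $\bar z$ are dimensionless, and $1/\ell_0$ is the acceleration at $\bar z=0$. In higher dimensions each oscillator also has fixed transverse coordinates, so that a chain becomes an array. The oscillators start in the ground state $|G\rangle$, with quadratures obeying $[\hat x_m,\hat p_n]=i\delta_{mn}$ and $\langle\hat x_m^2\rangle=\langle\hat p_m^2\rangle=1/2$.

In the interaction picture we take

$$
\hat V(\tau)=g\sum_m\chi_m(\tau)\,\hat x_m\,\hat\Phi_m(\tau), \tag{4}
$$

where $\chi_m$ is a real pulse of finite duration and $\hat\Phi_m$ is the field, or a first derivative of it, on worldline $m$. For the massless field in 1+1 dimensions only derivatives count as observables, as in Ref. [8].

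The coupling of Ref. [2] contains $\hat x_m\cos\omega\tau+\hat p_m\sin\omega\tau$ in place of $\hat x_m$, so it takes the form (4) as $\omega\to0$. For any other $\omega$, Eq. (4) is realized exactly by coupling to the Schrödinger operator $\hat x_m\cos\omega\tau-\hat p_m\sin\omega\tau$ [17].

Oscillator $m$ samples the observable

$$
\hat F_m=\int d\tau\,\chi_m(\tau)\hat\Phi_m(\tau),\qquad[\hat F_m,\hat F_n]=i\Delta_{mn}. \tag{5}
$$

By causality, the real antisymmetric matrix $\Delta$ has no elements between different chains. After the pulses the exact state vector is (see Appendix A)

$$
|\psi\rangle=\hat U|G\rangle|0_M\rangle,\qquad\hat U=e^{iQ(\hat x)}\exp\Big(-ig\sum_m\hat x_m\hat F_m\Big), \tag{6}
$$

where $Q$ is a sum of two real quadratic forms, one for each chain. The generalization of Eq. (2) is

$$
\hat X_m=-\frac1g\Big(\hat p_m-\frac{\partial Q}{\partial\hat x_m}\Big)-\frac g2\sum_n\Delta_{mn}\hat x_n . \tag{7}
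$$

This operator acts only on the chain that contains oscillator $m$, and it satisfies

$$
\hat U^\dagger\hat X_m\hat U=\hat F_m-\frac{\hat p_m}{g},\qquad[\hat X_m,\hat X_n]=i\Delta_{mn}. \tag{8}
$$

Thus the chain variables $\hat X_m$ have the commutators of the field variables $\hat F_m$. Their final state is the initial state of the $\hat F_m$, with independent Gaussian noise of variance $1/2g^2$ added to each. No field mode or counter-rotating term has been discarded.

## III. Oscillator chains and arbitrary detectors

Let $\mathcal O_1$ and $\mathcal O_2$ be open regions of the right and left wedges, and let $\mathcal A_i$ be the von Neumann algebra of field observables in $\mathcal O_i$. By a *detector* in $\mathcal O_i$ we mean any initially uncorrelated system, with Hilbert space $\mathcal H_i$, that interacts with the field through a unitary in $\mathcal A_i\otimes B(\mathcal H_i)$. This includes atoms, nonlinear probes, ideal mode swaps and the chains themselves. In Appendix B we prove the following statement for any dimension and mass.

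*Let $\hat\rho$ be the joint state that two detectors acquire from the vacuum, and let $\varepsilon>0$. There are two finite chains, with finite $g$ and smooth pulses confined to $\mathcal O_1$ and $\mathcal O_2$, whose final state can be brought within trace distance $\varepsilon$ of $\hat\rho$ by acting on each chain separately. This last step uses neither the field nor communication.*

Let $E$ be any measure of correlations that is lower semicontinuous and does not increase under local operations, such as the logarithmic negativity. It follows that

$$
\sup_{\text{finite chains}}E=\sup_{\text{all detectors}}E . \tag{9}
$$

As an example, take the massless field in 1+1 dimensions and the causal diamonds of the intervals $\ell_0<|z|<\ell$ at $t=0$. Each interval has Rindler length $L=\ln(\ell/\ell_0)$. According to Ref. [8], the logarithmic negativity of the field is

$$
E_N=-2\sum_j\ln\tanh(\pi s_j), \tag{10}
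$$

where $s_j$ are the positive zeros of the conical function $P_{-1/2-is}(\cosh L)$. Each term is carried by one pair of local modes for each direction of propagation. A swap of finitely many of these modes is a detector, so finite chains come arbitrarily close to the full value (10). In the same way they reproduce the output of the 3+1 dimensional swap of Ref. [12].

If the regions are the entire wedges, any pure state of two finite-dimensional systems can be approximated by detectors [9]. Hence finite chains can deliver a Bell pair with fidelity arbitrarily close to one, without communication or postselection.

## IV. Two finite chains in Minkowski vacuum

The preceding argument does not say how many oscillators are needed. We now give an explicit design for the massless field in 1+1 dimensions and the two diamonds just introduced.

### A. State of the collective modes

In each chain we choose equally spaced sites and a common triangular pulse,

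$$
\bar z_m=mh\quad(0<m<N),\qquad h=L/N,\qquad\chi(\tau)=\max(0,1-|\tau|/h). \tag{11}
$$

The interaction then stays within the diamonds. Each site carries two oscillators, one for each direction of propagation. Those assigned to left-moving waves in chains 1 and 2 couple, respectively, to

$$
\hat J_1=\frac{(\partial_{\bar z}+\partial_\tau)\hat\Phi}{\sqrt2},\qquad\hat J_2=\frac{(\partial_{\bar z}-\partial_\tau)\hat\Phi}{\sqrt2}. \tag{12}
$$

The right-moving sector is an independent mirror image, so we describe only the left-moving one.

To define collective modes of a finite chain, write $N=M+K$ with $K$ even and $2\le K\le M$. Put $\alpha=\pi/2K$, and let $r_m=1$ for even $m$ and $r_m=1/\cos\alpha$ for odd $m$. We use the window

$$
\begin{aligned}
&w_m=r_m\sin\alpha m,\quad w_{M+m}=r_m\cos\alpha m&&(0\le m\le K),\\
&w_m=1&&(K\le m\le M),
\end{aligned} \tag{13}
$$

which adapts the overlapping windows of Ref. [22] to the commutator (8). For $\theta_n=2\pi n/M$ with $0<n<M/2$, define

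$$
\hat B_{1n}=\frac{\sum_mw_me^{i\theta_nm}\hat X_{1m}}{\sqrt{M\sin\theta_n}},\qquad
\hat B_{2n}=\frac{\sum_mw_me^{-i\theta_nm}\hat X_{2m}}{\sqrt{M\sin\theta_n}} . \tag{14}
$$

These operators obey bosonic commutation relations exactly (see Appendix C). Mode $n$ corresponds to the Rindler frequency $\Omega_n=\theta_n/h$. Correlations between the chains are measured by

$$
v_{\pm n}=\big\langle(\hat B_{1n}\pm\hat B_{2n}^\dagger)^\dagger(\hat B_{1n}\pm\hat B_{2n}^\dagger)\big\rangle . \tag{15}
$$

For a pair of Rindler modes in the state (1), these variances are $\eta_+(\Omega)=\coth(\pi\Omega/2)$ and $\eta_-(\Omega)=\tanh(\pi\Omega/2)$. For the chains we find the exact expression

$$
v_{\pm n}=\frac1{\sin\theta_n}\int_{-\pi}^{\pi}d\vartheta\,P(\vartheta)\,C_\pm(\theta_n+\vartheta), \tag{16}
$$

where, with $\operatorname{sinc}x=\sin x/x$,

$$
P(\vartheta)=\frac{\big|\sum_mw_me^{i\vartheta m}\big|^2}{2\pi M},\qquad
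C_\pm(\theta)=\frac1{g^2}+\sum_{\varphi\in\theta+2\pi\mathbb Z}\varphi\,\eta_\pm\!\Big(\frac\varphi h\Big)\operatorname{sinc}^4\frac\varphi2 . \tag{17}
$$

For long chains we choose

$$
N=\lceil L^{4/3}\rceil,\qquad K=2\lceil L^{2/3}\rceil,\qquad g=L . \tag{18}
$$

Then, uniformly over the band $L^{-2/3}\le\Omega_n\le\ln L$,

$$
v_{\pm n}=\eta_\pm(\Omega_n)+O\!\Big(\frac{\Omega_n^3}{L}+\frac1{L^{4/3}\Omega_n}\Big). \tag{19}
$$

At every fixed frequency, the pair $\hat B_{1n},\hat B_{2n}$ is in the two-mode squeezed state of Eq. (1) with infidelity $O(1/L)$. One pulse thus achieves across the spectrum what the Rabi oscillations of Ref. [2] achieve at resonance.

### B. Amount of transferred entanglement

Let $E_D$ be the distillable entanglement. It equals $\ln2$ times the number of Bell pairs per copy obtainable from many copies by local operations and classical communication. In Appendix D we show that for any set $\mathcal S$ of mode numbers

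$$
E_D\ge2\sum_{n\in\mathcal S}\Big[s\Big(\frac{v_{+n}+v_{-n}}2\Big)-2s\big(\sqrt{v_{+n}v_{-n}}\big)\Big], \tag{20}
$$

where $s(x)=\frac{x+1}2\ln\frac{x+1}2-\frac{x-1}2\ln\frac{x-1}2$. The overall factor of 2 counts the directions of propagation. With the parameters (18), this gives

$$
E_D\ge\frac L6-O(L^{1/3}\ln L). \tag{21}
$$

No detectors can improve the leading term. Indeed, $E_D$ is at most half of the mutual information [23], and local interactions cannot increase the mutual information. By bosonization, the derivatives of $\hat\Phi$ are the currents of a free massless Dirac field, so their mutual information is at most that of the Dirac field. For our intervals the latter equals $\frac13\ln[(\ell+\ell_0)^2/4\ell\ell_0]$ [24]. Hence any pair of detectors in the two diamonds obeys

$$
E_D\le\frac13\ln\cosh\frac L2<\frac L6 . \tag{22}
$$

The ratio of Eqs. (21) and (22) tends to one. The number of oscillators needed for this grows only as $[\ln(\ell/\ell_0)]^{4/3}$.

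Many copies are not required. After a single run, local operations on the chains and one classical message produce

$$
n_B=\frac{L}{6\ln2}-O(L^{1/2}\ln L) \tag{23}
$$

Bell pairs, with total error tending to zero as $L\to\infty$ (see Appendix D). The chains may stop accelerating after the pulse so that this message can be exchanged.

## V. Energy cost of entanglement transfer

Following Ref. [14], we count the energy left in the field. Let $W$ be the mean Minkowski energy deposited by the detector in the right diamond. For the chain (11) we find (see Appendix E)

$$
W\le\frac{g^2}{h^2\ell_0}, \tag{24}
$$

so the parameters (18) give $W\ell=O(L^{8/3}e^L)$.

Equation (22) does not exclude a much cheaper method, since a detector might work very close to the horizon while hardly disturbing the field. In Appendix F we rule this out. For arbitrary detectors in the two diamonds, and however small $\ell_0$ is,

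$$
E_D\le\frac16\ln(1+6\pi W\ell)+\frac5{24}. \tag{25}
$$

The derivation uses the regulated interval entropies customary in quantum field theory and assumes an integrable final energy density. Physically, a state of energy $W$ resembles the vacuum at distances below $1/W$. The entanglement at those distances is still in the field, so only the scales between $1/W$ and $\ell$ can have been used.

Let $W_{\min}(n_B)$ be the least energy needed to obtain $n_B$ Bell pairs in one run, at fixed $\ell$ and with error vanishing as $n_B\to\infty$. Such an output has $E_D\ge(1-o(1))\,n_B\ln2$, by continuity of the entropy and the hashing inequality stated in Appendix D. Equation (25) then bounds $W_{\min}$ from below, while Eqs. (23) and (24) bound it from above. The exponents agree:

$$
W_{\min}(n_B)=\frac{64^{\,n_B+o(n_B)}}{\ell}. \tag{26}
$$

## VI. Summary

Infinite length and resonance are not needed to transfer vacuum entanglement to accelerated oscillators. If each oscillator couples through a conserved quadrature, the evolution of finite chains can be found exactly. Their collective variables reproduce the field observables that they sample, with noise that vanishes at strong coupling. As a result, pointlike oscillators can extract whatever any detectors in the same regions can extract.

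For the massless field in 1+1 dimensions, equally spaced oscillators driven by one triangular pulse collect distillable entanglement $L/6$ to leading order. This is optimal both for the size of the regions and for the energy deposited.

The scheme requires strong coupling, modulated unless $\omega\to0$. It leaves the field in a mixture of coherent states rather than in the Rindler vacuum. We have not determined the true size of the correction in Eq. (21). For massive fields and in higher dimensions Eq. (9) holds, but the optimal amount of entanglement and its energy cost remain open.

## Appendix A: State vector evolution

The $\hat x_m$ commute with each other, and commutators of the free field are numbers. Hence $[\hat V(\tau),\hat V(\tau')]$ commutes with $\hat V$ at all times, and the Magnus series stops at second order. This gives Eq. (6) with

$$
Q=\frac{ig^2}2\sum_{m,n}\hat x_m\hat x_n\int_{\tau>\tau'}d\tau\,d\tau'\,\chi_m(\tau)\chi_n(\tau')\,[\hat\Phi_m(\tau),\hat\Phi_n(\tau')].
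$$

Terms connecting different chains vanish by causality. Terms on a single worldline contain the usual self-energy of a pointlike source, whose divergent part is removed by a counterterm quadratic in $\hat x$. No result depends on the finite part, because $e^{iQ}$ is a product of unitaries on the separate chains.

Put $\hat A=g\sum_n\hat x_n\hat F_n$. Then

$$
[\hat A,\hat p_m]=ig\hat F_m,\qquad[\hat A,[\hat A,\hat p_m]]=g^2\sum_n\Delta_{mn}\hat x_n,
$$

and higher commutators vanish. Therefore $\hat U^\dagger\hat x_m\hat U=\hat x_m$ and

$$
\hat U^\dagger\hat p_m\hat U=\hat p_m-g\hat F_m-\frac{g^2}2\sum_n\Delta_{mn}\hat x_n+\frac{\partial Q}{\partial\hat x_m}.
$$

Substitution into Eq. (7) gives the first relation in Eq. (8). The second follows because $\hat U$ preserves commutators.

## Appendix B: Simulation of arbitrary detectors

We may take the initial detector states to be pure, by adding a purifying system to each detector.

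First we show that the operators (5) generate $\mathcal A_i$. A field smeared with a smooth function of compact support in $\mathcal O_i$ is an integral, over the worldlines (3), of operators of the form (5). The one-photon wave function of $\hat F|0_M\rangle$ contains the factor $\int d\tau\,\chi(\tau)e^{ik\cdot x(\tau)}$, with an extra factor linear in $k$ for derivative coupling. Since the worldline is timelike, integration by parts shows that this factor decays faster than any power of $|k|$, uniformly over the support.

The vector $\hat F|0_M\rangle$ therefore depends continuously on the worldline, and Riemann sums for the integral converge in norm on the vacuum. Such convergence implies strong convergence of the exponentials $e^{i\hat F}$ [25]. Consequently the finite sums

$$
\hat H=\sum_j e^{i\sum_mk_{jm}\hat F_m}\otimes\hat h_j+\text{h.c.}, \tag{B1}
$$

with real $k_{jm}$, bounded $\hat h_j$ and smooth pulses in $\mathcal O_i$, form the self-adjoint part of a strongly dense $*$-subalgebra of $\mathcal A_i\otimes B(\mathcal H_i)$.

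The unitary of detector $i$ is the exponential of a bounded self-adjoint element of $\mathcal A_i\otimes B(\mathcal H_i)$. By the Kaplansky density theorem [25], this element is a strong limit of uniformly bounded operators (B1). The exponentials then also converge strongly. We can thus choose $\hat H_1$ and $\hat H_2$ of the form (B1) so that $e^{i\hat H_1}e^{i\hat H_2}$ produces a detector state within $\varepsilon/2$ of $\hat\rho$.

Only finitely many $\hat F_m$ occur in $\hat H_i$. Assign one oscillator to each of them, and let these chains evolve by Eq. (6). Let $\hat H_i'$ be $\hat H_i$ with every $\hat F_m$ replaced by $\hat X_m$. Apply $e^{i\hat H_i'}$ to chain $i$ and a fresh copy of detector $i$. This is a local operation which does not involve the field. By Eq. (8),

$$
e^{i\hat H_1'}e^{i\hat H_2'}\,\hat U=\hat U\,e^{i\hat H_1(g)}e^{i\hat H_2(g)}, \tag{B2}
$$

where $\hat H_i(g)$ is Eq. (B1) with its $j$th term multiplied by $\exp(-i\sum_mk_{jm}\hat p_m/g)$.

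These unitary factors tend strongly to 1 as $g\to\infty$. Hence $\hat H_i(g)\to\hat H_i$ strongly with bounded norm, and $e^{i\hat H_i(g)}\to e^{i\hat H_i}$. The factor $\hat U$ on the right of Eq. (B2) does not act on the detectors and drops out of their reduced state. For sufficiently large finite $g$, that state is within $\varepsilon$ of $\hat\rho$.

## Appendix C: Correlations of the collective modes

**Field correlations.** With $v=t+z$, the vacuum correlator is $\langle\partial_v\hat\Phi\,\partial_{v'}\hat\Phi\rangle=-1/[4\pi(v-v'-i0)^2]$. In the right wedge $v=\ell_0e^y$ with $y=\bar z+\tau$. In the left wedge $v=-\ell_0e^y$ with $y=\bar z-\tau$. In both cases $\hat J_i(y)=\sqrt2\,v\,\partial_v\hat\Phi$, so

$$
\langle\hat J_1(y)\hat J_1(0)\rangle=\frac{-1}{8\pi\sinh^2[(y-i0)/2]}=\int\frac{d\Omega}{2\pi}\frac{\Omega\,e^{-i\Omega y}}{1-e^{-2\pi\Omega}},
$$

$$
\langle\hat J_1(y)\hat J_2(0)\rangle=\frac1{8\pi\cosh^2(y/2)}=\int\frac{d\Omega}{2\pi}\frac{\Omega\,e^{-i\Omega y}}{2\sinh\pi\Omega}.
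$$

The correlator of $\hat J_2$ is the complex conjugate of that of $\hat J_1$. Thus $[\hat J_1(y),\hat J_1(0)]=i\delta'(y)$, the commutator of $\hat J_2$ has the opposite sign, and $\hat J_1\pm\hat J_2$ has the spectrum

$$
\Omega\coth\pi\Omega\pm\frac{\Omega}{\sinh\pi\Omega}=\Omega\,\eta_\pm(\Omega).
$$

Since $\chi$ is even, $\hat F_{im}=\int dy\,\chi(y-mh)\hat J_i(y)$. For chain 1,

$$
\Delta_{mn}=\int dy\,\chi(y-mh)\chi'(y-nh)=\tfrac12(\delta_{n,m+1}-\delta_{n,m-1}), \tag{C1}
$$

and chain 2 has the opposite sign. The Fourier transform of $\chi$ is $h\operatorname{sinc}^2(\Omega h/2)$. Using Eq. (8) and folding $\Omega h$ into $(-\pi,\pi)$, we obtain in the final state

$$
\langle(\hat X_{1m}\pm\hat X_{2m})(\hat X_{1n}\pm\hat X_{2n})\rangle=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,C_\pm(\theta)\,e^{i\theta(m-n)} .
$$

Inserting Eq. (14) into Eq. (15) now gives Eq. (16).

**Commutators.** For $0\le m<K$ the window satisfies

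$$
w_mw_{m+1}+w_{M+m}w_{M+m+1}=r_mr_{m+1}\cos\alpha=1 .
$$

Also $w_mw_{m+1}=1$ for $K\le m<M$, and $w_0=w_N=0$. If $\theta$ and $\theta'$ are multiples of $2\pi/M$, Eq. (C1) therefore yields

$$
\Big[\sum_mw_me^{i\theta m}\hat X_{1m},\sum_nw_ne^{-i\theta'n}\hat X_{1n}\Big]
=\frac i2(e^{-i\theta'}-e^{i\theta})\sum_{m=0}^{M-1}e^{i(\theta-\theta')m}.
$$

This equals $M\sin\theta$ if $\theta=\theta'$ modulo $2\pi$, and zero otherwise. Taking $\theta'=\pm\theta_{n'}$ gives $[\hat B_{1n},\hat B_{1n'}^\dagger]=\delta_{nn'}$ and $[\hat B_{1n},\hat B_{1n'}]=0$. For chain 2, the reversed phases compensate the reversed sign of $\Delta$.

**Long chains.** Put $\kappa=K\tan^2\alpha/M$. Equation (13) gives $\sum_m(w_{m+1}-w_m)^2=M\kappa$ and $\sum_mw_m^2=M(1+\kappa/2)$. By Parseval's identity and $|\vartheta|\le\frac\pi2|1-e^{i\vartheta}|$,

$$
\int P\,d\vartheta=1+\frac\kappa2,\qquad\int\vartheta^2P\,d\vartheta\le\frac{\pi^2\kappa}4 . \tag{C2}
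$$

The function $\varphi\,\eta_\pm(\varphi/h)$ lies between $0$ and $|\varphi|+h$. Its first derivative is $O(1)$ and its second derivative is $O(1/h)$. The function $\operatorname{sinc}^4(\varphi/2)$ and its derivatives decay as $\varphi^{-4}$. Hence $C_\pm=O(1)$ and $C_\pm''=O(1/h)$ uniformly for $h\le1\le g$. Because $P$ is even, Taylor's theorem and Eq. (C2) show that the integral in Eq. (16) equals $C_\pm(\theta_n)+O(\kappa/h)$.

For small $\theta=h\Omega$, the terms with $\varphi\ne\theta$ in Eq. (17) sum to $O(\theta^4)$, since each contains $\sin^4(\theta/2)$. For the remaining term we use $\theta\operatorname{sinc}^4(\theta/2)/\sin\theta=1+O(\theta^4)$ and $\eta_\pm\le1+1/\Omega$. Thus

$$
v_{\pm n}=\eta_\pm(\Omega_n)+O(\theta_n^3)+O\!\Big(\frac{\kappa/h+g^{-2}}{\theta_n}\Big).
$$

The choice (18) has $h\simeq L^{-1/3}$ and $\kappa=O(L^{-2})$, which gives Eq. (19).

Finally, let $\hat a_1$ and $\hat a_2$ be the annihilation operators whose vacuum is the two-mode squeezed state with parameter $\gamma_{\Omega_n}$. They satisfy $\hat a_1\pm\hat a_2^\dagger=\eta_\mp^{1/2}(\hat B_{1n}\pm\hat B_{2n}^\dagger)$. The infidelity is at most

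$$
\langle\hat a_1^\dagger\hat a_1+\hat a_2^\dagger\hat a_2\rangle=\tfrac12(\eta_-v_{+n}+\eta_+v_{-n})-1,
$$

which is $O(1/L)$ at fixed frequency.

## Appendix D: Distillable entanglement of the chains

**Derivation of Eq. (20).** Let $\hat\rho_{12}$ be the state of the modes $n\in\mathcal S$ of both chains, and $\hat\rho_2$ its restriction to chain 2. The hashing inequality [26] states that $E_D\ge S(\hat\rho_2)-S(\hat\rho_{12})$. We bound the right side by the relative entropy argument used for Gaussian extremality [27].

Put $\mu_n=(v_{+n}+v_{-n})/2$ and $\nu_n=\sqrt{v_{+n}v_{-n}}$. The uncertainty relation gives $\nu_n\ge1$ even without the term $g^{-2}$ in Eq. (17), so $\nu_n>1$. The two chains have the same real symmetrized correlation matrix. Hence $\mu_n=2\langle\hat B_{in}^\dagger\hat B_{in}\rangle+1$ for both $i=1$ and $i=2$.

Let $\tilde\rho_{12}$ be the product over $n$ of symmetric two-mode squeezed thermal states with variances $v_{\pm n}$. Its entropies are $S(\tilde\rho_{12})=2\sum_ns(\nu_n)$ and $S(\tilde\rho_2)=\sum_ns(\mu_n)$.

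Up to constants, $\ln\tilde\rho_{12}$ is a linear combination of the operators averaged in Eq. (15), and $\ln\tilde\rho_2$ is a linear combination of the $\hat B_{2n}^\dagger\hat B_{2n}$. All these operators have the same averages in $\hat\rho$ and $\tilde\rho$. The relative entropy therefore equals $S(\tilde\rho)-S(\hat\rho)$, both for the pair and for chain 2. Its monotonicity under the partial trace gives

$$
S(\hat\rho_2)-S(\hat\rho_{12})\ge\sum_{n\in\mathcal S}[s(\mu_n)-2s(\nu_n)].
$$

Adding the right-moving sector yields Eq. (20).

**Derivation of Eq. (21).** Let $\mathcal S$ be the band $L^{-2/3}\le\Omega_n\le\ln L$. The mode spacing is $2\pi/Mh$ with $Mh=L-O(L^{1/3})$, so the band contains $O(L\ln L)$ modes. Since $\eta_+\eta_-=1$ and $(\eta_++\eta_-)/2=\coth\pi\Omega$, Eq. (19) implies

$$
\nu_n=1+O(\epsilon_n),\qquad\mu_n=\coth\pi\Omega_n+O(\epsilon_n),\qquad\epsilon_n=\frac{\ln^3L}L+\frac1{L^{4/3}\Omega_n^2}.
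$$

The function $s$ is increasing and concave with $s(1)=0$, so $|s(x)-s(y)|\le s(1+|x-y|)$. Because $1/L\le\epsilon_n\le O(1)$, each bracket in Eq. (20) equals $s(\coth\pi\Omega_n)+O(\epsilon_n\ln L)$. The smallest $n$ in the band is of order $L^{1/3}$, and therefore

$$
\sum_{n\in\mathcal S}\epsilon_n=O(\ln^4L)+O\Big(L^{2/3}\sum_{n\in\mathcal S}n^{-2}\Big)=O(L^{1/3}).
$$

The function $s(\coth\pi\Omega)$ is the entropy of a Bose mode at temperature $1/2\pi$. It decreases with $\Omega$, and its integral over $\Omega>0$ is $\pi/6$. It diverges logarithmically at zero and decays exponentially at infinity. Thus

$$
\sum_{n\in\mathcal S}s(\coth\pi\Omega_n)\ge\frac{Mh}{2\pi}\int_{2L^{-2/3}}^{\ln L}d\Omega\,s(\coth\pi\Omega)=\frac L{12}-O(L^{1/3}\ln L),
$$

and Eq. (21) follows.

**A single run.** We use the one-shot state merging theorem [28]. Suppose that a pure state of finite-dimensional systems $1$, $2$ and $Z$ has $\operatorname{Tr}\hat\rho_2^2\le1/D$, and let $d_1$ and $d_Z$ be the dimensions of $1$ and $Z$. Then local operations and one classical message produce a maximally entangled state of rank $k$ between 1 and 2, with an error that vanishes as $kd_Z/D+k/d_1\to0$.

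Now include both sectors in $\hat\rho_{12}$, let $Z$ purify it, and write $S_2$ and $S_{12}$ for the entropies. The states $\hat\rho_{12}$ and $\hat\rho_2$ are Gaussian, so each is unitarily equivalent to a product of $O(L\ln L)$ thermal modes. For a mode with Boltzmann factor $e^{-\beta}$, the variance of $-\ln\hat\rho$ is $(\beta/2)^2/\sinh^2(\beta/2)\le1$.

Put $\delta=L^{1/2}\ln L$. Project $Z$ and system 2 onto the subspaces where $-\ln\hat\rho$ is within $\delta$ of its mean. By Chebyshev's inequality this discards probability $O(1/\ln L)$. Project system 1 onto a finite subspace large enough that the further loss and $k/d_1$ also tend to zero.

The normalized projected state approaches the true one in trace distance. It has $d_Z\le e^{S_{12}+\delta}$, and for large $L$ we may take $D=\frac12e^{S_2-\delta}$. The choice $k=\lfloor e^{S_2-S_{12}-3\delta}\rfloor$ then gives a vanishing error. Together with the bound on $S_2-S_{12}$ obtained above, this proves Eq. (23).

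## Appendix E: Energy radiated by a chain

Equation (6) and the commutator of $\hat J_1$ give

$$
\hat U^\dagger\hat J_1(y)\hat U=\hat J_1(y)+g\sum_m\hat x_m\chi'(y-mh).
$$

The energy of left-moving waves is $\int dv:\!(\partial_v\hat\Phi)^2\!:$, and the part with $v>0$ equals $(2\ell_0)^{-1}\int dy\,e^{-y}:\!\hat J_1^2\!:$. Using $\langle\hat x_m\hat x_n\rangle=\delta_{mn}/2$ and adding the equal right-moving contribution, we obtain

$$
W=\frac{g^2}{2\ell_0}\int_0^Ldy\,e^{-y}\sum_m\chi'(y-mh)^2 .
$$

The sum is at most $2/h^2$, which gives Eq. (24).

## Appendix F: Energy bound for arbitrary detectors

We regard the derivatives of $\hat\Phi$ as currents of the Dirac field, which has the same stress tensor. Interval entropies are regulated in the standard way, with state-independent divergences attached to the end points. These divergences cancel in the final inequality. We use four published results.

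1. The vacuum entropy of an interval of length $d$ is $S_0=\frac13\ln d+\text{const}$ [29].
2. For an interval $(z_1,z_2)$, the relative entropy with respect to the vacuum is $\mathcal K-(S-S_0)$, where [30]
$$
\mathcal K=2\pi\int_{z_1}^{z_2}dz\,\frac{(z-z_1)(z_2-z)}{z_2-z_1}\langle\hat T_{00}(z)\rangle .
$$
3. For any state and any weight $f\ge0$ decaying at infinity [31],
$$
\int dz\,f\langle\hat T_{00}\rangle\ge-\frac1{24\pi}\int dz\,\frac{f'^2}f .
$$
4. For systems $A$ and $A'$ and any third system $R$, one has $2E_D\le I(A:A'|R)$, where $I$ is the conditional mutual information [23].

The use of item 2 for nested intervals follows Blanco and Casini [32].

Let $A$ and $A'$ be the right and left detectors. In the interaction picture, the final state can be described on the slice $t=0$. Define $Y=(-\ell,0)$ and $R_r=(0,r)$ for $0<r\le\ell$, and apply item 4 with $R=R_r$. The detector $A'$ is obtained from $Y$ by a local operation. Therefore

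$$
2E_D\le I(A:Y|R_r)=S(Y|R_r)-S(Y|R_rA), \tag{F1}
$$

where $S(Y|R)=S(YR)-S(R)$, and the right side is evaluated after only $A$ has acted. In this state $\langle\hat T_{00}\rangle$ vanishes outside $[\ell_0,\ell]$ and integrates to $W$.

The interaction is a unitary on $R_\ell A$, and $A$ was initially uncorrelated. Strong subadditivity then gives

$$
S(Y|R_rA)\ge S(Y|R_\ell A)=S_0(Y|R_\ell)=\tfrac13\ln2 . \tag{F2}
$$

The relative entropy of $YR_r$ is at least that of $R_r$. By items 1 and 2,

$$
S(Y|R_r)\le\tfrac13\ln\frac{\ell+r}r+\mathcal K_{YR_r}-\mathcal K_{R_r}. \tag{F3}
$$

For $0<z<r$, the weights in the two $\mathcal K$ differ by

$$
\frac{(z+\ell)(r-z)}{\ell+r}-\frac{z(r-z)}r=\frac{\ell(r-z)^2}{r(\ell+r)} .
$$

Combining Eqs. (F1)–(F3), we find

$$
2E_D\le\frac13\ln\frac{\ell+r}{2r}+\frac{2\pi\ell r}{\ell+r}\int_0^rdz\Big(1-\frac zr\Big)^2\langle\hat T_{00}\rangle . \tag{F4}
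$$

The energy density can be negative, so the last integral is not simply bounded by $W$. We apply item 3 with $f=2-(1-z/r)^2$ on $[0,r]$ and $f=2$ on $[r,\ell]$. Outside $[0,\ell]$, where the energy density vanishes, we let $f$ fall to zero slowly enough that its contribution to $\int f'^2/f$ is arbitrarily small. Since

$$
\int_0^r dz\,\frac{f'^2}f=\frac1r\int_0^1\frac{4y^2\,dy}{2-y^2}=\frac4r\big[\sqrt2\ln(1+\sqrt2)-1\big]<\frac1r,
$$

the integral in Eq. (F4) is at most $2W+1/(24\pi r)$. Hence

$$
2E_D\le\frac13\ln\frac{\ell+r}{2r}+\frac{4\pi\ell r}{\ell+r}W+\frac1{12}.
$$

Choose $r=\ell/(1+12\pi W\ell)$. The first term becomes $\frac13\ln(1+6\pi W\ell)$, and the second becomes $2\pi W\ell/(1+6\pi W\ell)<\frac13$. This gives Eq. (25).
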